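\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theenumi}{\roman{enumi}}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{1.\arabic{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{idef}[ithm]{Definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{irem}[ithm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Tp}{{C_{p^\infty}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cyc}{\mathrm{CycSp}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
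\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calK}{\mathcal K}

\begin{document}

\title{On Topological Cyclic Homology without Boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolaus and Scholze proved that a genuine cyclotomic spectrum is determined by its circle action and its Frobenius maps if it is bounded below. We determine how far this hypothesis can be removed. We identify the largest class of spectra, containing the bounded below ones, on which their equivalence holds, and we describe the error outside this class.

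For an $\E_\infty$-ring $R$, we show that the two definitions of $p$-typical topological cyclic homology agree on all $R$-linear categories if and only if the ring $(\THH(R)^{hC_p})^{tC_p}$ vanishes, and that they agree $p$-adically if and only if this ring is rational. It follows that they agree $p$-adically on every dg category, with no connectivity assumption. They do not agree $p$-adically on all $\ku$-algebras, nor on Morava $E$-theory of height at least two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the hypothesis under which the two definitions of topological cyclic homology are known to agree.

The first definition, due to B\"okstedt--Hsiang--Madsen, \cite{BHM}, uses the $\infty$-category $\Cyc^\gen$ of genuine cyclotomic spectra. The second, due to Nikolaus--Scholze, \cite{NS}, uses the $\infty$-category $\Cyc$ of spectra $X$ with an action of the circle $\T$ and equivariant maps $\varphi_p:X\to X^{tC_p}$ for all primes $p$. There is a forgetful functor $U:\Cyc^\gen\to\Cyc$. For a fixed prime there is a variant $U:\Cyc_p^\gen\to\Cyc_p$, in which $\T$ is replaced by $\Tp$, and it induces a comparison map
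\[
c:\TC^\gen(X,p)\to\TC(X,p)\ .
\]

\begin{ithm}[Nikolaus--Scholze, {\cite[Theorem II.3.8]{NS}}]\label{thm:NS}
Both functors $U$ restrict to equivalences on bounded below objects, and $c$ is an equivalence if $X$ is bounded below.
\end{ithm}

This covers $\THH$ of connective rings. In general it covers neither dg categories nor periodic ring spectra, although both definitions apply to them. For arbitrary spectra, Ayala--Mazel-Gee--Rozenblyum, \cite{AMGR}, describe $\Cyc^\gen$ by an infinite hierarchy of Frobenius maps and coherences, which leaves the question of when these extra data matter. It is known that the Tate orbit lemma, on which Theorem~\ref{thm:NS} rests, fails for $\KU$ and holds for all chain complexes, \cite[Example I.2.3]{NS}. The latter fact takes care of categories over $\Fp$, cf.~\cite[Section IV.4]{NS}, but not of categories over $\Z$.

\begin{idef}
For a prime $p$, an integer $k\geq0$ and a spectrum $X$ with $\T$-action, put
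\[
O_k(X)=(X_{hC_{p^k}})^{tC_p}\ ,\qquad \Theta_k(X)=(X^{hC_{p^k}})^{tC_p}\ .
\]
We call $X$ \emph{tame} if $O_k(X)\simeq0$ for all $p$ and all $k\geq1$. For a spectrum with $\Tp$-action we use the same definition at the one prime $p$.
\end{idef}

Our first theorem gives the exact range of Theorem~\ref{thm:NS}.

\begin{ithm}\label{thm:range}
Let $\calK\subseteq\Sp^{B\T}$ be a full subcategory containing the bounded below objects. Let $U_\calK$ be the restriction of $U$ to the objects, on both sides, whose underlying spectrum with $\T$-action lies in $\calK$. The following are equivalent.
\begin{enumerate}
\item $U_\calK$ is an equivalence.
\item $U_\calK$ is fully faithful.
\item Every object of $\calK$ is tame.
\end{enumerate}
On all spectra, $U$ is neither fully faithful nor essentially surjective. The same statements hold for $p$-cyclotomic spectra.
\end{ithm}

The implication from (iii) to (i) is implicit in the proof of Nikolaus--Scholze; the point is the converse. Outside the tame range the error can be described completely.

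\begin{ithm}\label{thm:tower}
For any $X,Y\in\Cyc_p^\gen$, the spectrum $\map_{\Cyc_p^\gen}(X,Y)$ is the limit of a tower $\cdots\to M_2\to M_1$ with $M_1=\map_{\Cyc_p}(UX,UY)$ and
\[
\fib(M_{k+1}\to M_k)\simeq\Sigma^{-1}\map_{\Sp^{B\Tp}}(X,O_k(Y))\ .
\]
The projection from the limit to $M_1$ is the map induced by $U$.
\end{ithm}

This may be viewed as a contraction of the limit formula in \cite{AMGR} to one term for each $k$. Our proof does not use that formula.

These results do not yet say for which rings the two versions of $\TC$ agree. Let $V$ be a finite spectrum, and call a map a $V$-equivalence if it becomes an equivalence after tensoring with $V$. The main cases are $V=\bS$ and $V=\bS/p$. Write $\Loc(V)$ for the localizing subcategory of $\Sp$ generated by $V$. For an $\E_\infty$-ring $R$, consider the $\E_\infty$-ring
\[
\Theta(R)=\Theta_1(\THH(R))=(\THH(R)^{hC_p})^{tC_p}\ .
\]
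The main theorem of this paper says that this one ring decides the question.

\begin{ithm}\label{thm:main}
For an $\E_\infty$-ring $R$ and a finite spectrum $V$, the following are equivalent.
\begin{enumerate}
\item $V\otimes\Theta(R)\simeq0$.
\item The map $c:\TC^\gen(\calC,p)\to\TC(\calC,p)$ is a $V$-equivalence for every small $R$-linear stable $\infty$-category $\calC$.
\item The map $c:\TC^\gen(A,p)\to\TC(A,p)$ is a $V$-equivalence for every $\E_1$-$R$-algebra $A$.
\end{enumerate}
In this case, $U:\Cyc_p^\gen\to\Cyc_p$ is an equivalence on the objects whose underlying spectrum lies in $\Loc(V)$ and admits a $\Tp$-equivariant $\THH(R)$-module structure.
\end{ithm}

We say that the comparison \emph{holds over $R$} if these conditions hold for $V=\bS$, and that it \emph{holds $p$-adically} if they hold for $V=\bS/p$.

\begin{ithm}\label{thm:examples}
Let $R$ be an $\E_\infty$-ring.
\begin{enumerate}
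\item The comparison holds $p$-adically if $R$ is an $\E_\infty$-$\Z$-algebra, or if $R_{(p)}$ is $L_1$-local, for example if $R=\KU$.
\item If $R$ is an ordinary commutative ring, the comparison holds over $R$ if and only if $p^nR=p^{n+1}R$ for some $n$.
\item The comparison fails $p$-adically if $L_{K(2)}R\neq0$, or if $R$ is connective and $L_{K(1)}R\neq0$. This includes $\bS$, $\MU$, $\mathrm{tmf}$, $\mathrm{ko}$ and $\ku$.
\item There is a connective $R$ with $p^3=0$ over which the comparison fails $p$-adically.
\end{enumerate}
\end{ithm}

In particular, after profinite completion of its last term, the formula of Nikolaus--Scholze computes Goodwillie's integral topological cyclic homology of every dg category.

\begin{icor}\label{cor:dg}
For every small $\Z$-linear stable $\infty$-category $\calC$, there is a natural fiber sequence
\[
\TC^\gen(\calC)\to\THH(\calC)^{h\T}\xrightarrow{(\varphi_p^{h\T}-\mathrm{can})_p}\prod_p\big((\THH(\calC)^{tC_p})^{h\T}\big)^\wedge_p\ .
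\]
\end{icor}

Related uses of the Tate fixpoint lemma for unbounded modules appear in \cite[Lemma 2.7]{AMMN} and, for modules over $\THH(\Z)$ in a $(p,v_1)$-complete setting, in work of Mao, \cite[Section 5]{Mao}.

The algebras witnessing failure in Theorem~\ref{thm:main} are large. However, the two theories already differ on familiar rings.

\begin{ithm}\label{thm:morava}
Let $E_n$ be Morava $E$-theory of height $n\geq1$. The map $c:\TC^\gen(E_n,p)\to\TC(E_n,p)$ is a $V$-equivalence if and only if $V$ has type at least $n$. In particular, it is not a $p$-adic equivalence for $n\geq2$. The map $c$ for $\KU$ is not an equivalence.
\end{ithm}

\begin{irem}
Parts (i) and (iii) of Theorem~\ref{thm:examples} suggest that, for connective $R$, the comparison should hold $p$-adically exactly when $L_{K(1)}R=0$. Part (iv) disproves this. A connective $\E_\infty$-ring with $p^3=0$ is $K(n)$-acyclic for all finite $n$, \cite{MNN}, just like $\Z/p^3$, over which the comparison holds. Thus the condition on $\Theta(R)$ cannot be replaced by one on the chromatic height of $R$. We have not determined whether $\Theta(\tau_{\leq m}\bS)$ is rational for all $m$.
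\end{irem}

The paper is organized as follows. Chapter I contains the results on the Tate construction, among them a converse to the Tate orbit lemma. Chapter II proves Theorems~\ref{thm:range} and~\ref{thm:tower}. Chapter III proves Theorem~\ref{thm:main}, in a version for $\E_2$-rings. Chapter IV treats the examples.

Throughout, $p$ is a prime, $G$ is one of the groups $\T$ and $\Tp$, and quotients of $G$ by finite subgroups are identified with $G$. The letter $V$ denotes a finite spectrum, and its type is that of $V_{(p)}$.

\section{The Tate construction}

In this chapter we relate the functors $O_k$, which control cyclotomic spectra, to the functors $\Theta_k$, which take rings to rings. The essential step is Proposition~\ref{prop:converse}.

\subsection{Tame spectra}

The spectra $O_k(X)$ and $\Theta_k(X)$ depend only on the action of $P=C_{p^{k+1}}$. If $X$ has a $G$-action, they carry a residual $G$-action. If $\lambda$ is a complex character of $P$ with kernel $C_{p^k}$, then
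\[
\Theta_k(X)\simeq\colim_r\,(S^{r\lambda}\otimes X)^{hP}\ ,
\]
which is also the spectrum of geometric $P$-fixed points of the Borel complete genuine spectrum attached to $X$. We use three known vanishing results.
\begin{itemize}
\item[(T1)] For $k\geq1$, one has $O_k(X)\simeq0$ if $X$ is bounded below, and $\Theta_k(X)\simeq0$ if $X$ is bounded above. These are the Tate orbit and fixpoint lemmas, \cite[Lemmas I.2.1, I.2.2]{NS}.
\item[(T2)] Both functors vanish if $p$ is invertible on $X$, \cite[Lemma I.2.8]{NS}. Hence they invert $p$-adic equivalences.
\item[(T3)] If $X$ is $L_n^f$-local, then $X^{tC_p}$ is $L_{n-1}^f$-local, where $L^f_{-1}=0$. In particular, $V\otimes X^{tC_p}\simeq0$ if $V$ has type at least $n$. This is a form of Kuhn's theorem, \cite{Kuhn}.
\end{itemize}
Since $L_n^f$-local spectra are closed under limits and colimits, (T3) applies to $O_k(X)$ and $\Theta_k(X)$ as well.

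\begin{definition}
A spectrum $X$ with $\Tp$-action is $V$-tame if $V\otimes O_k(X)\simeq0$ for all $k\geq1$.
\end{definition}

\begin{lemma}\label{lem:norm}
For a spectrum $X$ with $\Tp$-action, the following are equivalent.
\begin{enumerate}
\item $X$ is $V$-tame.
\item The norm $X_{hC_{p^m}}\to(X_{hC_p})^{hC_{p^{m-1}}}$ is a $V$-equivalence for all $m\geq1$.
\item The map $X^{tC_{p^m}}\to(X^{tC_p})^{hC_{p^{m-1}}}$ is a $V$-equivalence for all $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm in (ii) is the composite
\[
X_{hC_{p^m}}\to(X_{hC_{p^{m-1}}})^{hC_p}\to\cdots\to(X_{hC_p})^{hC_{p^{m-1}}}\ ,
\]
whose successive cofibers are $O_k(X)^{hC_{p^{m-1-k}}}$ for $k=m-1,\ldots,1$. So (i) implies (ii), and the converse follows by induction on $m$. Mapping both sides of (ii) to $X^{hC_{p^m}}$ shows that the cofiber in (ii) is the fiber in (iii).
\end{proof}

\begin{lemma}\label{lem:module}
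Let $A$ be an $\E_1$-algebra in $\Sp^{BP}$ with $V\otimes\Theta_k(A)\simeq0$. Then $V\otimes O_k(M)\simeq0$ for every $A$-module $M$.
\end{lemma}

\begin{proof}
Put $H=C_{p^k}$. The unit and the action map exhibit $M_{hH}$ as a $P/H$-equivariant retract of $A^{hH}\otimes M_{hH}$. The Tate construction of the latter is a module over $\Theta_k(A)$.
\end{proof}

For commutative rings, a single value of $k$ suffices.

\begin{lemma}\label{lem:commutative}
Let $A$ be an $\E_\infty$-ring with $\Tp$-action. If $V\otimes\Theta_1(A)\simeq0$, then $V\otimes\Theta_k(A)\simeq0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $H=C_{p^2}\subseteq P=C_{p^{k+1}}$, and let $D=\mathrm{End}(V)$ with trivial action. The unit of $D\otimes\Theta_1(A)$ is zero. So there is a representation $W$ of $H$ with $W^H=0$ such that the map $\bS\to S^W\otimes D\otimes A$, given by the Euler class and the units, is null in $\Sp^{BH}$. Apply the tensor induction functor $N:\Sp^{BH}\to\Sp^{BP}$, which is symmetric monoidal and preserves the zero object, and compose with the multiplication $N(A)\to A$. We find that the corresponding map
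\[
\bS\to S^{W'}\otimes N(D)\otimes A\ ,\qquad W'=\Ind_H^PW\ ,
\]
is null in $\Sp^{BP}$.

Here $(W')^P=0$, and $N(D)$ underlies the genuine norm $N_H^PD$, a dualizable $P$-spectrum with geometric fixed points $D$, \cite[Section 2.5]{HHR}. Tensoring with a dualizable object preserves Borel completeness. Applying $\Phi^P$ therefore shows that the unit of $D\otimes\Theta_k(A)$ is zero. Finally, $V$ is a retract of $V\otimes D$.
\end{proof}

\subsection{A converse to the Tate orbit lemma}

The vanishing of $O_k(X)$ does not imply that of $\Theta_k(X)$, as the sphere spectrum shows, \cite[Example I.2.3]{NS}. It does if it persists after tensoring with arbitrary spectra.

\begin{proposition}\label{prop:converse}
Let $X\in\Sp^{BP}$, where $P=C_{p^{k+1}}$. If $O_k(X\otimes N)\simeq0$ for all $N\in\Sp^{BP}$, then $\Theta_k(X)\simeq0$.
\end{proposition}

We need a variant of Emmanouil's criterion for the Mittag-Leffler condition, \cite{Emm}.

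\begin{lemma}\label{lem:prozero}
Let $(A_j)_{j\geq0}$ be a tower of abelian groups such that $\lim$ and $\lim^1$ vanish on the tower $(\bigoplus_{i\geq0}A_j)_j$. Then $A_r\to A_0$ is zero for some $r$.
\end{lemma}

\begin{proof}
Let $f$ denote the transition maps. The operator $(\partial y)_j=y_j-f(y_{j+1})$ is bijective on $\prod_j\bigoplus_iA_j$, and hence on the retract $\prod_jA_j$. Suppose that for each $j$ there is some $x_j\in A_j$ with nonzero image in $A_0$. Solve $\partial y=z$, where $z_j$ is $x_j$ placed in the summand $i=j$. By uniqueness of solutions in $\prod_jA_j$, the $i$-th coordinate of $y_0$ is the image of $x_i$. So $y_0$ has infinitely many nonzero coordinates, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Put $H=C_{p^k}$ and $Q=P/H$, and let $a:S^0\to S^\lambda$ be the Euler class of a faithful character of $Q$. For $M\in\Sp^{BQ}$ one has
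\[
M^{tQ}\simeq\colim_j\,(S^{j\lambda}\otimes M)^{hQ}\simeq\Sigma\lim\nolimits_j(S^{-j\lambda}\otimes M)_{hQ}\ .
\]
For the second formula, take the limit of the norm sequences of the $S^{-j\lambda}\otimes M$. Their Tate constructions are all $M^{tQ}$, and $\lim_jS^{-j\lambda}\otimes M\simeq0$.

Let $N_n$ be the dual of $(EP^{(n)})_+$, where $EP^{(n)}$ is the $n$-skeleton of a model of $EP$ of finite type. As $N_n$ consists of finitely many free cells,
\[
M_n:=(X\otimes N_n)_{hH}\simeq(X\otimes N_n)^{hH}\ ,\qquad X^{hH}\simeq\lim\nolimits_nM_n\ .
\]
Consider
\[
M=\bigoplus_{s,m\in\Z,\ n\geq0}\Sigma^sS^{m\lambda}\otimes M_n\ .
\]
Both $M$ and a countable sum of copies of $M$ have the form $(X\otimes N)_{hH}$, so their Tate constructions vanish. By the Milnor sequence, the tower $A_j=\pi_0(S^{-j\lambda}\otimes M)_{hQ}$ satisfies the hypothesis of Lemma~\ref{lem:prozero}. We obtain an integer $r$, independent of $m$ and $n$, such that
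\[
a^r:\pi_*(S^{(m-r)\lambda}\otimes M_n)_{hQ}\to\pi_*(S^{m\lambda}\otimes M_n)_{hQ}
\]
is zero. As $(S^{m\lambda}\otimes M_n)^{tQ}\simeq0$, the same holds for homotopy fixed points. The Milnor sequence for the limit over $n$ now shows that $a^{2r}$ is zero on $\pi_*(S^{m\lambda}\otimes X^{hH})^{hQ}$ for every $m$. The colimit of these groups over $m$ is $\pi_*\Theta_k(X)$.
\end{proof}

\subsection{Induced spectra}

The next lemma will let us isolate one layer of the tower in Theorem~\ref{thm:tower}.

\begin{lemma}\label{lem:induced}
Let $Y\in\Sp^{BP}$, where $P=C_{p^{k+1}}$, and let $X=\Ind_P^\T Y$. Then $O_j(X)\simeq0$ for $j>k$, and $\Sigma O_k(Y)$ is a retract of $O_k(X)^{h\Tp}$.
\end{lemma}

\begin{proof}
The spectrum $X_{hC_{p^j}}$ is the left Kan extension of $Y$ along $BP\to B(\T/C_{p^j})$. For $j>k$ this map factors through a point. So $X_{hC_{p^j}}$ has the form $\T_+\otimes Z$, and its $C_p$-Tate construction vanishes.

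For $j=k$ we get $\Ind_{C_p}^\T Y'$ with $Y'=Y_{hC_{p^k}}$. Its restriction to $C_p$ is a colimit of copies of $Y'$ indexed by the finite complex $\T/C_p$, and such colimits commute with the exact functor $-^{tC_p}$. Thus the natural equivariant map $\T_+\otimes O_k(Y)\to O_k(X)$ is an equivalence. Since $\T_+\otimes Z\simeq\Sigma\,\map(\T_+,Z)$, we obtain
\[
O_k(X)^{h\Tp}\simeq\Sigma\,\map\big((\T_{h\Tp})_+,O_k(Y)\big)\ .
\]
A point of $\T_{h\Tp}$ gives the retraction.
\end{proof}

\section{Cyclotomic spectra}

In this chapter we prove Theorems~\ref{thm:range} and~\ref{thm:tower}. The first section filters mapping spectra by isotropy. The second combines this with the coalgebra formalism of \cite[Section II.5]{NS}.

\subsection{The tower}

Let $\calG$ be the $\infty$-category of $G$-spectra which are genuine for the finite subgroups, \cite[Definition II.2.15]{NS}, and let $\calB=\Sp^{BG}$. The forgetful functor $u:\calG\to\calB$ has a fully faithful right adjoint $B$, and a fully faithful left adjoint $j$ given by $jW=EG_+\otimes BW$. For a finite subgroup $H$, the functor $\Phi^H:\calG\to\calG$ has a fully faithful right adjoint $\rho_H$. Its image consists of the objects which are trivial on all subgroups not containing $H$, and on this image $\Phi^H$ agrees with the genuine fixed points $-^H$, \cite[Proposition II.2.14]{NS}.

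Let $E$ be the universal space, with a disjoint base point, for the family of subgroups of order one or prime order.

\begin{lemma}\label{lem:stratum}
Let $X,Y,Z\in\calG$.
\begin{enumerate}
\item If the underlying spectrum of $\Phi^KZ$ vanishes for all finite $K$ other than $H=C_{p^{k+1}}$, then
\[
\map_\calG(Z,Y)\simeq\map_\calB\big(u\Phi^HZ,\ \fib(Y^H\to(Y^{C_{p^k}})^{hC_p})\big)\ .
\]
For $Y=jW$, the fiber appearing here is $\Sigma^{-1}O_k(W)$.
\item The spectrum $\map_\calG(E\otimes X,Y)$ is the pullback of
\[
\map_\calB(uX,uY)\to\prod_q\map_\calB(u\Phi^{C_q}X,(uY)^{tC_q})\leftarrow\prod_q\map_\calB(u\Phi^{C_q}X,u\Phi^{C_q}Y)\ ,
\]
where $C_q$ runs over the subgroups of $G$ of prime order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of finite subgroups not containing $H$, and let $Y'$ be the fiber of $Y\to F(E\mathcal F_+,Y)$. Then $E\mathcal F_+\otimes Z\simeq0$ and $Y'\simeq\rho_H(Y'^H)$. Moreover $\Phi^HZ\simeq ju\Phi^HZ$. Hence
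\[
\map_\calG(Z,Y)\simeq\map_\calG(Z,Y')\simeq\map_\calG(\Phi^HZ,Y'^H)\simeq\map_\calB(u\Phi^HZ,u(Y'^H))\ .
\]
As an $H$-space, $E\mathcal F$ is $E(H/C_{p^k})$, so $u(Y'^H)$ is the fiber in (i). If $Y=jW$, then $Y^{C_{p^k}}$ is a free $C_p$-spectrum with underlying spectrum $W_{hC_{p^k}}$. The map from its fixed points to its homotopy fixed points is therefore the norm, whose cofiber is $O_k(W)$.

In (ii), there is a natural map to the pullback, and we compare the fibers over $\map_\calB(uX,uY)=\map_\calG(EG_+\otimes X,Y)$. The cofiber of $EG_+\to E$ is a sum over $q$ of objects concentrated at $C_q$. So the claim follows from (i) for $k=0$, and the fact that $Y^{C_q}\to Y^{hC_q}$ and $u\Phi^{C_q}Y\to(uY)^{tC_q}$ have the same fiber, \cite[Proposition II.2.13]{NS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Here $G=\Tp$. Write $\Phi=\Phi^{C_p}$ and $\rho=\rho_{C_p}$. Let $\mathcal F_k$ be the family of subgroups of order at most $p^k$, and put $X_k=(E\mathcal F_k)_+\otimes X$. Then $X\simeq\colim_kX_k$, and the equivalence $\Phi X\simeq X$ induces compatible equivalences $\Phi X_k\simeq X_{k-1}$. Using also $\Phi Y\simeq Y$, define for $k\geq1$
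\[
M_k=\fib\big(\res-\Phi:\map_\calG(X_k,Y)\to\map_\calG(X_{k-1},Y)\big)\ .
\]
These form a tower under restriction. Its limit is the fiber of $1-\Phi$ on $\map_\calG(X,Y)$, which is the mapping spectrum in $\Cyc_p^\gen=\mathrm{Eq}(\mathrm{id},\Phi)$.

In the pullback of Lemma~\ref{lem:stratum}~(ii), the maps $\res$ and $\Phi$ out of $\map_\calG(X_1,Y)$ are the two projections. So $M_1$ is the equalizer of the maps
\[
\map_\calB(uX,uY)\rightrightarrows\map_\calB(uX,(uY)^{tC_p})\ ,\qquad f\mapsto\varphi_Yf\ ,\quad f\mapsto f^{tC_p}\varphi_X\ .
\]
This is $\map_{\Cyc_p}(UX,UY)$ by \cite[Proposition II.1.5]{NS}. The projection from the limit is induced by $U$, by the construction of $U$ in \cite[Proposition II.3.2]{NS}.

Now put $Z_k=X_k/X_{k-1}$. The fiber of $M_{k+1}\to M_k$ is the fiber of
\[
\res-\Phi:\map_\calG(Z_{k+1},Y)\to\map_\calG(Z_k,Y)\ .
\]
Here $\res$ is induced by the null map $Z_k\to Z_{k+1}$. By adjunction, $\Phi$ is the map induced by $Y\to\rho\Phi Y$, whose fiber is $juY$. Thus the fiber in question is $\map_\calG(Z_{k+1},juY)$. The object $Z_{k+1}$ is concentrated at $C_{p^{k+1}}$, with geometric fixed points $u\Phi^{k+1}X\simeq uX$. We conclude by Lemma~\ref{lem:stratum}~(i).
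\end{proof}

Take $X=\bS$. Then $\map_\calG(\bS,Y)=\lim_FY^{C_{p^n}}$, and $\Phi$ acts on it by the restriction map $R$. Interchanging limits in \cite[Definition II.4.4]{NS} gives $\map_{\Cyc_p^\gen}(\bS,Y)\simeq\TC^\gen(Y,p)$, and $c$ is the map induced by $U$.

\begin{corollary}\label{cor:tctower}
For $Y\in\Cyc_p^\gen$, the fiber of $c:\TC^\gen(Y,p)\to\TC(Y,p)$ is the limit of a tower with layers $\Sigma^{-1}O_k(Y)^{h\Tp}$, $k\geq1$. In particular, $c$ is a $V$-equivalence if $Y$ is $V$-tame.\hfill$\Box$
\end{corollary}

\subsection{The range of the equivalence}

Genuine cyclotomic spectra form a full subcategory of the coalgebras in $\calG$ for the functors $\Phi^{C_q}$, and $U$ extends to all coalgebras. By \cite[Theorems II.5.6, II.5.13]{NS}, the inclusion has a right adjoint $r$ whose counit $rY\to Y$ is an equivalence on underlying spectra. No boundedness is assumed there. In particular, $UrY\simeq UY$.

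\begin{lemma}\label{lem:borel}
If $W\in\Sp^{B\Tp}$ is $V$-tame, then $\Phi^{C_p}BW\to B(W^{tC_p})$ is a $V$-equivalence.
\end{lemma}

\begin{proof}
On $C_{p^{m-1}}$-fixed points, this is the map in Lemma~\ref{lem:norm}~(iii).
\end{proof}

\begin{thm}\label{thm:local}
The functor $U:\Cyc_p^\gen\to\Cyc_p$ restricts to an equivalence on the objects whose underlying spectrum is $V$-tame and lies in $\Loc(V)$.
\end{thm}

\begin{proof}
If $X\in\Loc(V)$ and $V\otimes O_k(Y)\simeq0$, then $\map_\Sp(X,O_k(Y))\simeq0$, and so the equivariant mapping spectrum vanishes too. Full faithfulness thus follows from Theorem~\ref{thm:tower}.

Let $\bS_V\to\bS$ be the colocalization onto $\Loc(V)$. Tensoring with $\bS_V$ inverts $V$-equivalences and fixes the objects of $\Loc(V)$. Given $(X,\varphi)$ in the target, put $Y=\bS_V\otimes BX$. By Lemma~\ref{lem:borel}, we get a coalgebra structure
\[
Y\xrightarrow{\ \varphi\ }\bS_V\otimes B(X^{tC_p})\simeq\bS_V\otimes\Phi^{C_p}BX\simeq\Phi^{C_p}Y\ .
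\]
By construction $UY\simeq(X,\varphi)$, so $rY$ is the desired lift.
\end{proof}

For $V=\bS/p$, the subcategory $\Loc(V)$ consists of the $p$-power torsion spectra. So the theorem can also be read as a statement about the $p$-completions of the two $\infty$-categories.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Assume (iii). For $G=\Tp$, statement (i) follows from Theorem~\ref{thm:local} with $V=\bS$. For $G=\T$, boundedness enters the proof of \cite[Theorem II.6.9]{NS} at one point only. It is used in \cite[Lemma II.6.6]{NS} to see that $\Phi^{C_p}BX\to B(X^{tC_p})$ is an equivalence on cyclic $p$-groups. For tame $X$ this is Lemma~\ref{lem:borel}. Hence \cite[Lemma II.6.8, Theorem II.5.13]{NS} show that the counit of the adjunction between $U$ and its right adjoint is an equivalence on tame objects. As $U$ is conservative, so is the unit. This gives (i), which clearly implies (ii).

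Now assume (ii), and let $W\in\calK$. Since $\Phi^{C_q}jW\simeq0$ for all $q$, the object $jW$ has a unique coalgebra structure, and coalgebra maps into it are just maps in $\calG$, \cite[Proposition II.1.5, Lemma II.5.8]{NS}. So $Y=rjW$ is a genuine cyclotomic spectrum with $UY\simeq(W,0)$, and the spectrum of genuine cyclotomic maps from any $X$ to $Y$ is $\map_\calG(X,jW)$. By Lemma~\ref{lem:stratum}~(ii), the map induced by $U$ on this spectrum is the restriction
\begin{equation}\label{eq:restriction}
\map_\calG(X,jW)\to\map_\calG(E\otimes X,jW)\ .
\end{equation}
We take $X=\Sigma^\infty_+\coprod_HG/H$, where $H$ runs over the finite subgroups of $G$. This is a connective genuine cyclotomic spectrum, because the $G$-space $\coprod_HG/H$ is compatibly homeomorphic to its fixed points under all finite subgroups. By (ii), applied to the shifts of $X$, the map \eqref{eq:restriction} is an equivalence. It is a product over $H$, and the factor for $H=C_{p^m}$ is the norm
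\[
W_{hC_{p^m}}\to(W_{hC_p})^{hC_{p^{m-1}}}\ .
\]
So $W$ is tame by Lemma~\ref{lem:norm}. As $O_1(\KU)\neq0$ for the trivial action, \cite[Example I.2.3]{NS}, it also follows that $U$ is not fully faithful on all objects.

It remains to find an object outside the essential image. Write $X^t=X^{tC_p}$. If $X$ is genuine cyclotomic, applying $u\Phi^{C_p}$ to the composite $X\simeq\Phi^{C_p}X\to\Phi^{C_p}BuX\to B(X^t)$ shows that
\[
\varphi_p^t\circ\varphi_p:X\to X^{tt}
\]
factors through a map $\Theta_1(X)\to X^{tt}$ which is natural in $uX$. Let $W=\tau_{\leq0}\KU$ with trivial action. By (T1), we have $\Theta_1(W)\simeq0$ and $O_1(W)\simeq O_1(\KU)$. The cofiber sequence $O_1(W)\to\Theta_1(W)\to W^{tt}$ gives $W^{tt}\neq0$. Put
\[
X=W^{tt}\oplus W^t\oplus W\ .
\]
Let $\varphi_p$ map the first two summands identically to the Tate constructions of the second and third, and let it vanish on $W$. Let $\varphi_q=0$ for $q\neq p$. The composite $X\to X^{tt}\to W^{tt}$ is the identity on the first summand. If $X$ came from a genuine cyclotomic spectrum, this composite would factor through $\Theta_1(W)\simeq0$.
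\end{proof}

\section{Topological Hochschild Homology}

Here we prove Theorem~\ref{thm:main}. The main task is to turn the spectrum $N$ supplied by Proposition~\ref{prop:converse} into a ring. We use the genuine cyclotomic structure on $\THH$ of small stable $\infty$-categories from \cite{BM}. For ring spectra, its image under $U$ is the Nikolaus--Scholze structure, \cite[Section III.6]{NS}.

\subsection{Rings with prescribed THH}

Let $\mathcal U:\mathrm{Cat}^{\mathrm{perf}}_\infty\to\Mot$ be the universal localizing invariant preserving filtered colimits, \cite{BGT}. Then $\THH$ induces a colimit-preserving functor $\Mot\to\Sp^{B\T}$. Ramzi--Sosnilo--Winges, \cite{RSW}, proved that $\mathcal U$ is essentially surjective. We combine this with Goodwillie calculus, following an idea familiar from the work of Dundas--McCarthy and Lindenstrauss--McCarthy on relative $K$-theory, \cite{LM}.

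\begin{proposition}\label{prop:realize}
Let $w\geq1$ and $N\in\Sp^{BC_w}$. There is an augmented $\E_1$-ring $A$ with
\[
\THH(A)\simeq\bS\oplus\Ind_{C_w}^\T N'
\]
in $\Sp^{B\T}$, compatibly with the augmentation, where $N'$ has $N$ as a retract.
\end{proposition}

\begin{proof}
For a spectrum $M$, let $T(M)$ be the free $\E_1$-ring on $M$. There is a natural $\T$-equivariant equivalence
\[
\THH(T(M))\simeq\bS\oplus\bigoplus_{m\geq1}\big(((\T\times\Sigma_m)/C_m)_+\otimes M^{\otimes m}\big)_{h\Sigma_m}\ ,
\]
with $C_m$ embedded diagonally, cf.~\cite[Section 3]{Mat}. Consider the functor $M\mapsto\mathcal U(\mathrm{Perf}(T(M)))$ from finite spectra to $\Mot$. Let $\partial_w\in\Mot^{B\Sigma_w}$ be its $w$-th derivative, that is, the value at $(\bS,\ldots,\bS)$ of the multilinearized $w$-th cross effect, \cite[Section 6.1]{HA}. It is built from finite limits and sequential colimits in a stable $\infty$-category. So its formation commutes with $\THH$ and with direct sums of functors, and
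\[
\THH(\partial_w)\simeq\Sigma^\infty_+(\T\times\Sigma_w)/C_w\ .
\]
Put $N''=\Ind_{C_w}^{\Sigma_w}N$, and let $N'$ be its restriction to $C_w$, which contains $N$ as a summand. The motive $(N''\otimes\partial_w)_{h\Sigma_w}$ has topological Hochschild homology $\Ind_{C_w}^\T N'$. By \cite{RSW}, it is the motive of some $\calC\in\mathrm{Cat}^{\mathrm{perf}}_\infty$.

Choose a small spectral category modelling $\calC$, and let $A$ be the unitalization of the nonunital matrix ring $\bigoplus_{x,y}\calC(x,y)$. It is the filtered colimit, over finite sets $F$ of objects, of the augmented rings $A_F\simeq\bS\times\mathrm{End}(\bigoplus_{x\in F}x)$. The kernel of $\mathrm{Perf}(A_F)\to\mathrm{Perf}(\bS)$ is the thick subcategory of $\calC$ generated by $F$, and the transition functors restrict to the inclusions of these subcategories. Hence $\THH(A)\simeq\bS\oplus\THH(\calC)$.
\end{proof}

\subsection{Comparison over a base ring}

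If $R$ is an $\E_2$-ring, then $\THH(R)$ is an $\E_1$-algebra in $\Sp^{B\T}$, and $\THH(\calC)$ is a module over it for every $R$-linear $\calC$.

\begin{thm}\label{thm:e2}
For an $\E_2$-ring $R$, the following are equivalent.
\begin{enumerate}
\item $V\otimes\Theta_k(\THH(R))\simeq0$ for all $k\geq1$.
\item Every $\THH(R)$-module in $\Sp^{B\Tp}$ is $V$-tame.
\item The map $c$ is a $V$-equivalence for every small $R$-linear stable $\infty$-category.
\item The map $c$ is a $V$-equivalence for $R\otimes A$, for every $\E_1$-ring $A$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:module} shows that (i) implies (ii), and Corollary~\ref{cor:tctower} shows that (ii) implies (iii). Statement (iv) is a special case of (iii).

Suppose that (i) fails, and let $k\geq1$ be minimal with $V\otimes\Theta_k(\THH(R))\neq0$. Put $P=C_{p^{k+1}}$. Proposition~\ref{prop:converse}, applied to $V\otimes\THH(R)$, gives $N\in\Sp^{BP}$ with
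\[
V\otimes O_k(\THH(R)\otimes N)\neq0\ .
\]
Choose $A$ and $N'$ as in Proposition~\ref{prop:realize}, with $w=p^{k+1}$. Let $X$ be the fiber of $\THH(R\otimes A)\to\THH(R)$. It is a retract of $\THH(R\otimes A)$ in $\Cyc_p^\gen$, and its underlying spectrum with $\T$-action is
\[
\THH(R)\otimes\Ind_P^\T N'\simeq\Ind_P^\T(\THH(R)\otimes N')\ .
\]
For $1\leq j<k$ we have $V\otimes O_j(X)\simeq0$, by Lemma~\ref{lem:module} and the minimality of $k$. For $j>k$ we have $O_j(X)\simeq0$ by Lemma~\ref{lem:induced}. So after tensoring with $V$, the tower of Corollary~\ref{cor:tctower} has a single layer:
\[
V\otimes\fib(c_X)\simeq V\otimes\Sigma^{-1}O_k(X)^{h\Tp}\ .
\]
By Lemma~\ref{lem:induced}, this has $V\otimes O_k(\THH(R)\otimes N)$ as a retract. Thus (iv) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $R$ is an $\E_\infty$-ring, condition (i) of Theorem~\ref{thm:e2} is equivalent to $V\otimes\Theta(R)\simeq0$, by Lemma~\ref{lem:commutative}. The assertion for $R$-algebras lies between conditions (iii) and (iv) of that theorem. The final assertion follows from condition (ii) and Theorem~\ref{thm:local}.
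\end{proof}

\section{Examples}

It remains to compute $\Theta(R)$. The four sections below prove Theorems~\ref{thm:examples} and~\ref{thm:morava} and Corollary~\ref{cor:dg}. We use repeatedly that a ring map $\Theta(R)\to\Theta'$ and the nonvanishing of $V\otimes\Theta'$ imply that of $V\otimes\Theta(R)$. Such maps arise from the universal property of $\THH$, \cite[Proposition IV.2.2]{NS}: if $A$ is an $\E_\infty$-ring with $\T$-action, any nonequivariant $\E_\infty$-map $R\to A$ extends to an equivariant one $\THH(R)\to A$.

\subsection{Differential graded categories}

The positive results come from the Lichtenbaum--Quillen property.

\begin{proposition}\label{prop:lq}
Let $R$ be an $\E_2$-ring. Assume that $R_{(p)}$ is $L_n^f$-local, or that $K(R)_{(p)}\to L_n^fK(R)$ has bounded above fiber. Then the conditions of Theorem~\ref{thm:e2} hold for all $V$ of type at least $n$.
\end{proposition}

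\begin{proof}
In the first case $\THH(R)_{(p)}$ is $L_n^f$-local, and we apply (T2) and (T3). In the second case, the multiplicative trace $K(R)\to\THH(R)^{h\T}$, \cite{BGT2}, gives an equivariant ring map $K(R)\to\THH(R)$ for the trivial action on $K(R)$. So $\Theta_k(\THH(R))$ is an algebra over $\Theta_k(K(R))$. By (T1) and (T2), the latter is equivalent to $\Theta_k(L_n^fK(R))$, which is killed by $V$ by (T3).
\end{proof}

Hahn--Wilson, \cite{HW}, prove that $K(\mathrm{BP}\langle n-1\rangle)$ satisfies the second assumption, for their $\E_3$-forms of $\mathrm{BP}\langle n-1\rangle$. For $n=1$ this is the classical Lichtenbaum--Quillen statement for $\Z_{(p)}$. As $\Theta(\Z)\simeq\Theta(\Z_{(p)})$ by (T2), we get
\[
\Theta(\Z)/p\simeq0\ .
\]
Together with the first case of the proposition, this proves Theorem~\ref{thm:examples}~(i).

\begin{proof}[Proof of Corollary~\ref{cor:dg}]
Put $X=\THH(\calC)$. By definition, $\TC^\gen(\calC)$ is the pullback of $X^{h\T}$ and $\prod_p\TC^\gen(X,p)^\wedge_p$ over $\prod_p(X^{h\T})^\wedge_p$, cf.~\cite[Section II.4]{NS}. By Theorem~\ref{thm:main}, we may replace $\TC^\gen(X,p)^\wedge_p$ by $\TC(X,p)^\wedge_p$. Homotopy fixed points for $\T$ and $\Tp$ agree $p$-adically, so $\TC(X,p)^\wedge_p$ is the fiber of
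\[
\varphi_p^{h\T}-\mathrm{can}:(X^{h\T})^\wedge_p\to\big((X^{tC_p})^{h\T}\big)^\wedge_p\ .
\]
Substituting this into the pullback gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}~(ii)]
Let $R$ be an ordinary commutative ring and $X=\THH(R)^\wedge_p$. By (T1) and (T2), we have $\Theta(R)\simeq X^{tt}$, where again $-^t=-^{tC_p}$. The Frobenius gives ring maps $R\to X\to X^t\to X^{tt}$.

Suppose that $p^n(1-px)=0$ for some $x\in R$. The ring $X^t$ is $p$-complete, \cite[Lemma I.2.9]{NS}, so $1-px$ is a unit in it. Hence $p^n=0$ in $\Theta(R)$. But $p$ is invertible in the $\Theta(\Z)$-algebra $\Theta(R)$, so $\Theta(R)\simeq0$.

Otherwise, some prime ideal of $R$ avoids the multiplicative set of all $p^n(1-px)$. Modulo this ideal, $p$ is nonzero and not a unit. So $R$ maps to the ring of integers $\mathcal O$ of a complete algebraically closed nonarchimedean extension of $\mathbb Q_p$, and we may assume that $R=\mathcal O$. Then $\pi_0X=\mathcal O$, and $\varphi_p:X\to X^t$ is an isomorphism on homotopy groups in nonnegative degrees, \cite[Proposition 6.2]{BMS}. Its fiber $F$ is bounded above, so $F^t\simeq\colim_n(\tau_{\geq-n}F)^t$ by \cite[Lemma I.2.6]{NS}. Each term of this colimit has $p$-power torsion homotopy groups. Thus $X^t[1/p]\simeq X^{tt}[1/p]$, and $\pi_0\Theta(\mathcal O)[1/p]\cong\mathcal O[1/p]\neq0$.
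\end{proof}

\subsection{Morava $E$-theory}

Let $E$ be the Lubin--Tate theory of a formal group of height $n\geq1$ over a perfect field $L$, with trivial $\T$-action. In this section $V_{n-1}$ is a generalized Moore spectrum of type $n-1$, with $V_0=\bS$.

\begin{lemma}\label{lem:morava}
For $k\geq1$, the spectrum $V_{n-1}\otimes\Theta_k(E)$ is nonzero and has even homotopy groups. It is equivalent to $V_{n-1}\otimes O_k(E)$.
\end{lemma}

\begin{proof}
We have
\[
\pi_*\Theta_k(E)=\big(E_*[[t]]/[p^{k+1}](t)\big)\big[[p^k](t)^{-1}\big]\ ,
\]
which is a localization of a finite free $E_*$-algebra. So it is even and flat. Tensoring with $V_{n-1}$ forms its quotient by a regular sequence of powers of $p,v_1,\ldots,v_{n-2}$, which is again even. Over the fraction field of $E_0/(p,u_1,\ldots,u_{n-2})$, the $p$-divisible group of $E$ has \'etale part of height one. It therefore has a geometric point of exact order $p^{k+1}$, and the quotient is nonzero.

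The cofiber of $O_k(E)\to\Theta_k(E)$ is $(E^{tC_{p^k}})^{tC_p}$. Factoring the norm as in Lemma~\ref{lem:norm}, we see that $E^{tC_{p^k}}$ is a finite extension of homotopy fixed points of the $O_i(E)$ for $0\leq i<k$. So it is $L_{n-1}^f$-local by (T3). By (T3) again, $V_{n-1}$ kills its Tate construction.
\end{proof}

Burklund--Schlank--Yuan, \cite{BSY}, prove that an $\E_\infty$-ring $R$ with $L_{K(n)}R\neq0$ has an $\E_\infty$-map to a Lubin--Tate theory $E_n(L)$ with $L$ algebraically closed. The lemma then gives $V_{n-1}\otimes\Theta(R)\neq0$. The case $n=2$ is the first assertion of Theorem~\ref{thm:examples}~(iii).

\begin{proof}[Proof of Theorem~\ref{thm:morava}]
For $V$ of type at least $n$, apply Proposition~\ref{prop:lq}. By the thick subcategory theorem, it remains to show that $c$ is not a $V_{n-1}$-equivalence.

Put $X=\THH(E_n)$. The ring $E_n$ is a $K(n)$-local filtered colimit of finite Galois extensions of the $K(n)$-local sphere, and these are $\THH$-\'etale, \cite[Theorem 5.4.4, Lemma 9.2.6]{Rog}. So the equivariant map $X\to E_n$ is a $K(n)$-equivalence. Its fiber is $L_n$-local and $K(n)$-acyclic, hence $L_{n-1}$-local. By (T3) and Lemma~\ref{lem:morava}, the spectra
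\[
Z_k=V_{n-1}\otimes O_k(X)\simeq V_{n-1}\otimes\Theta_k(E_n)
\]
are even and nonzero.

The same is true for $Z_k^{h\Tp}$. Indeed, if $n\geq2$, then $Z_k$ is $p$-complete, so $Z_k^{h\Tp}\simeq Z_k^{h\T}$, and the homotopy fixed point spectral sequence for $\T$ degenerates. If $n=1$, then $Z_k$ is rational and $\Tp\subseteq\T$ acts trivially on its homotopy groups, so $Z_k^{h\Tp}\simeq Z_k$.

Thus, after tensoring with $V_{n-1}$, all layers of the tower in Corollary~\ref{cor:tctower} are concentrated in odd degrees. Its transition maps are then surjective on homotopy groups, and the limit surjects onto the nonzero first layer.

For $\KU$, the map $\THH(\KU)\to E_1=\KU^\wedge_p$ is a $p$-adic equivalence by the case $n=1$ above. So the same argument applies, using (T2).
\end{proof}

\subsection{Connective $K$-theory}

The comparison holds $p$-adically over $\KU$. That it fails over $\ku$ is a form of redshift, and we detect it by the method of Hahn--Wilson, \cite{HW}.

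The Todd orientation $\MU\to\ku$ is an $\E_\infty$-map, \cite{Joa}. Choose generators $\MU_*=\Z[x_1,x_2,\ldots]$ such that $x_1$ maps to the Bott element $\beta$ and the kernel is $I=(x_2,x_3,\ldots)$. Put $A=\THH(\ku/\MU)$. The homotopy of $\ku\otimes_\MU\ku$ is exterior over $\Z[\beta]$ on classes $\sigma x_i$, $i\geq2$. So the bar spectral sequence for $A$ starts from the divided power algebra over $\Z[\beta]$ on even classes $\sigma^2x_i$, $i\geq2$, and degenerates. In particular, $\pi_*A$ is even and free over $\Z[\beta]$.

Put $\Lambda=\pi_*A^{h\T}$, and let $t\in\Lambda_{-2}$ be the complex orientation. Then $\Lambda$ is $t$-torsion free and $t$-complete, with $\Lambda/t=\pi_*A$. We use \cite[Lemma A.4.1]{HW}: the double suspension is a $\Z[\beta]$-linear map $\sigma^2:I/I^2\to\pi_*A$, and the image of $x\in I$ in $\Lambda$ is $t\,\sigma^2x$ modulo $t^2$.

\begin{lemma}\label{lem:domain}
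The ring $\pi_*A/(p,\beta)$ is a domain.
\end{lemma}

\begin{proof}
The ring $A'=\THH(\Fp/\MU)$ has polynomial homotopy groups, cf.~\cite{HW}. To see this, let $\mu\in\pi_2\THH(\Fp)$ be B\"okstedt's generator. Then
\[
A'/\mu\simeq\Fp\otimes_{\THH(\MU)}\MU\simeq\Fp\otimes\mathrm{BSU}_+
\]
by \cite{Sch}, and $H_*(\mathrm{BSU};\Fp)$ is polynomial on even generators. As $A'$ is connective, $\pi_*A'$ is polynomial on $\mu$ and lifts of these.

Now $\bar A=A\otimes_\ku\Fp$ has homotopy $\pi_*A/(p,\beta)$ and maps to $A'$. We have $A'\otimes_{\bar A}\Fp\simeq\THH(\Fp/\ku)$, which is even by the bar spectral sequence. The Whitehead tower of $\bar A$ gives a spectral sequence
\[
\pi_*\THH(\Fp/\ku)\otimes_{\Fp}\pi_*\bar A\Rightarrow\pi_*A'\ ,
\]
which degenerates for parity reasons. So $\pi_*\bar A\to\pi_*A'$ is injective.
\end{proof}

\begin{proposition}\label{prop:ku}
One has $\Theta_1(A)/p\neq0$.
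\end{proposition}

\begin{proof}
Write $s=[p](t)=\sum_ja_jt^{j+1}$ with $a_j\in\MU_{2j}$, and put $v_1=a_{p-1}$ and $v_2=a_{p^2-1}$. Recall that $a_j\in(p)$ for $j<p-1$, that $a_j\in(p,v_1)$ for $j<p^2-1$, and that $v_2$ is indecomposable modulo $p$. The $p$-series of $\ku$ is a polynomial of degree $p$. So $a_j\in I$ for $j\geq p$, while $v_1$ maps to $\pm\beta^{p-1}$.

The sequence $p,v_1$ is regular on $\pi_*A$. The homotopy fixed point spectral sequences of $A/p$ and $A/(p,v_1)$ therefore degenerate. It follows that $p,v_1$ is regular on $\Lambda$, and that $\Lambda/p$ and $\Lambda/(p,v_1)$ are $t$-torsion free and $t$-complete. In these two rings,
\[
s\equiv v_1t^p\pmod{t^{p+1}}\qquad\text{and}\qquad s\equiv(\sigma^2v_2)\,t^{p^2+1}\pmod{t^{p^2+2}}\ ,
\]
respectively. Modulo $(p,\beta)$, the class $\sigma^2v_2$ is a unit multiple of $\sigma^2x_{p^2-1}$, which is nonzero. By Lemma~\ref{lem:domain}, it is a nonzerodivisor on $\pi_*A/(p,\beta)$, and hence on $\pi_*A/(p,\beta^{p-1})$. So $s$ is a nonzerodivisor on both $\Lambda/p$ and $\Lambda/(p,v_1)$. As $v_1$ is a nonzerodivisor on $\Lambda/p$, it follows that $v_1$ is a nonzerodivisor on $\Lambda/(p,s)$.

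The spectrum $\Theta_1(A)$ is the cofiber of multiplication by $[p^2](t)$ on $A^{h\T}[s^{-1}]$. In $\Lambda/p$ we have $[p^2](t)=[p](s)=s^pg$ with $g\equiv v_1$ modulo $s$. If $\Theta_1(A)/p\simeq0$, then $gh=s^N$ in $\Lambda/p$ for some $h$ and $N$. If $N>0$, then $v_1h\equiv0$ modulo $s$, so $s$ divides $h$ and we may cancel it. Repeating this, we find that $g$ is a unit. Reducing modulo $t$ makes $\beta$ a unit in $\pi_*A/p$, which contradicts connectivity.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:examples}~(iii)]
Let $R$ be connective with $L_{K(1)}R\neq0$. By \cite{BSY}, there is an $\E_\infty$-map
\[
R\to\tau_{\geq0}E_1(L)\simeq(\ku\otimes\bS_{W(L)})^\wedge_p\ ,
\]
where $L$ is algebraically closed and $\bS_{W(L)}$ denotes the spherical Witt vectors. So $\THH(R)$ maps equivariantly to $A_L=(A\otimes\bS_{W(L)})^\wedge_p$. As a spectrum, $\bS_{W(L)}$ is the $p$-completion of a nonempty sum of copies of $\bS$. Thus $A/p$ is an equivariant retract of $A_L/p$. By Proposition~\ref{prop:ku}, we get $\Theta_1(A_L)/p\neq0$, and hence $\Theta(R)/p\neq0$.
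\end{proof}

\subsection{A ring with $p^3=0$}

The last example rests on the Segal conjecture for smash powers, cf.~\cite{BBLNR}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}~(iv)]
Let $N=N_e^{C_{p^2}}\Fp$ be the norm of the Eilenberg--MacLane spectrum, \cite{HHR}, and let $R=N^{C_{p^2}}$ be the $\E_\infty$-ring of its genuine fixed points. Isotropy separation filters $R$ with graded pieces $(\Fp^{\otimes p^i})_{hC_{p^i}}$ for $i=0,1,2$. Each is connective with $\pi_0=\Fp$. So $R$ is connective and $p^3=0$ in $\pi_0R$.

Let $A=\Fp^{\otimes p^2}$ be the underlying $\E_\infty$-ring of $N$ with its $C_{p^2}$-action. The map $R\to A^{hC_{p^2}}$ gives equivariant ring maps $\THH(R)\to R\to A$, where $R$ has the trivial action. So there is a ring map $\Theta(R)\to\Theta_1(A)$. By \cite{BBLNR}, or by \cite[Theorem III.1.7, Corollary II.4.9]{NS}, the Borel completion $N\to BA$ is a $p$-adic equivalence of genuine $C_{p^2}$-spectra. Taking geometric fixed points gives
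\[
\Theta_1(A)/p\simeq(\Phi^{C_{p^2}}N)/p\simeq\Fp/p\neq0\ .
\]
Therefore $\Theta(R)/p\neq0$.
\end{proof}

\end{document}
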